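\documentclass[a4paper,10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Pm}{P^{\mathrm{1Q}}_{\mathrm{match}}}
\newcommand{\Pp}{P^{\mathrm{1Q}}_{\mathrm{perf}}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\gap}{gap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\title{Matching Polytopes with One Linearized Quadratic Term\\ for General Graphs: Inapproximability and Universality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
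We study the matching polytope of the complete graph $K_n$, extended by a variable $y$ for the product of two edge variables. For bipartite graphs, Walter described this polytope by inequalities with coefficients $0$ and $\pm1$. We show that for general graphs small coefficients do not even give an approximate description. All valid integral inequalities with $y$-coefficient at most $\sqrt n/15$, taken together, overestimate $y$ by an absolute constant. Those with $y$-coefficient at most $n^{1-\varepsilon}$ overestimate it by a polynomial factor, and the exponent $1$ is best possible. The exact facets are universal: the vertices of every rational polytope occur as the coefficients of the facets through one point. The constant gap also holds for arborescences, which rules out a description with small coefficients for matroid intersection.
\end{abstract}

\section{Introduction}
\label{SecIntro}

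Let $G=(V,E)$ be a graph, and let $\chi(M)\in\{0,1\}^E$ be the characteristic vector of a matching $M$. We write $\delta(v)$ for the edges at a node $v$, $E[S]$ for the edges inside a node set $S$, and $x(J)$ for $\sum_{e\in J}x_e$. By Edmonds' theorem~\cite{Edmonds}, the convex hull of the vectors $\chi(M)$, called the \emph{matching polytope}, is given by
\begin{equation}
\label{EqEdmonds}
x\ge0,\qquad x(\delta(v))\le1\quad(v\in V),\qquad x(E[S])\le\lfloor |S|/2\rfloor\quad(S\subseteq V,\ |S|\text{ odd}).
\end{equation}
For standard facts on matchings and polyhedra we refer to~\cite{Schrijver}.

In the \emph{quadratic matching problem} the objective also contains products of edge variables. It includes the quadratic assignment problem and is NP-hard. Buchheim and Klein~\cite{BK} proposed to obtain cutting planes for such problems from the case of a single product. That case is solvable in polynomial time, so one may hope to list all facets of its polytope. This succeeded for spanning trees~\cite{BK,FF} and for matroids~\cite{FFM}. For bipartite matchings, Klein~\cite{Klein} conjectured a complete description and Walter~\cite{Walter} proved it. For nonbipartite graphs, Hupp, Klein and Liers~\cite{HKL} found several classes of facets and used them in branch-and-cut, but no complete description was known. Walter also asked for a description in the case of matroid intersection. We show that in both cases inequalities with small coefficients do not suffice, not even approximately.

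\medskip

Fix two disjoint edges $e_1,e_2$ and let $V^*:=e_1\cup e_2$. For a matching $M$, let $y(M):=1$ if $e_1,e_2\in M$, and $y(M):=0$ otherwise. We consider
\[
\Pm(G):=\conv\{(\chi(M),y(M)) : M\text{ is a matching of }G\}
\]
and its face $\Pp(G)$ spanned by the perfect matchings. Inequalities are written as
\begin{equation}
\label{EqIneq}
\gamma y\le a(x),\qquad\text{where } a(x)=a_0+\sum_{e\in E}a_ex_e .
\end{equation}
We call~\eqref{EqIneq} \emph{integral} if $\gamma$, $a_0$ and all $a_e$ are integers. We abbreviate $a(\chi(M))$ by $a(M)$ and call $a(M)-\gamma y(M)$ the \emph{slack} of $M$. For $x$ in the matching polytope of $G$ and an integer $K\ge1$, define
\begin{align*}
y^*(x)&:=\max\{y:(x,y)\in\Pm(G)\},\\
y_K(x)&:=\inf\{a(x)/\gamma : \text{\eqref{EqIneq} is integral and valid for $\Pm(G)$, and }1\le\gamma\le K\}.
\end{align*}
Then $y_K(x)\ge y^*(x)$, and $(x,y_K(x))$ satisfies every valid integral inequality with $\gamma\le K$. The coefficients $a_e$ may be arbitrarily large, and the number of inequalities is not restricted. Walter's theorem implies $y_1=y^*$ for bipartite graphs. For $G=K_n$ we prove the following.
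\begin{itemize}
\item If $K\le\sqrt n/15$, then $y_K(x)\ge y^*(x)+1/750$ for some $x$ (Theorem~\ref{ThmAbsolute}).
\item If $K\le n^{1-\varepsilon}$, then $y_K(x)/y^*(x)$ can be polynomially large in $n$. On the other hand, this ratio never exceeds $1+2n/K$ (Theorem~\ref{ThmRelative}).
\item The facets encode the vertices of arbitrary rational polytopes (Theorem~\ref{ThmUniversal}). Their largest coefficient is $2^{\Theta(n)}$. The standard linearization has Chv\'atal rank $\Omega(n/\log n)$, whereas Walter's inequalities for bipartite graphs have rank at most one.
\end{itemize}
A constant gap for $K=O(\sqrt n)$ also occurs for the intersection of a graphic and a partition matroid (Theorem~\ref{ThmArb}).

\medskip

The closest earlier results concern exact descriptions. Cunningham and Green-Kr\'otki~\cite{CG} found facets with coefficients of order $n$ for the dominant of the perfect matching polytope. Our construction shows that this dominant is universal, too. N\"agele, N\"obel and Zenklusen~\cite{NNZ} found coefficients of order $n$ for bipartite perfect matchings with a parity constraint, by transferring facets from a dominant, as we do in Lemma~\ref{LemReduction}. Universality theorems that encode linear systems by additions are known for two-commodity flows~\cite{Itai}, three-way transportation polytopes~\cite{DO} and disjunctions of three simplices~\cite{QL}. We know of no earlier lower bound on the error of inequalities with small coefficients for a polytope with one quadratic term.

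\paragraph{Outline.}
Section~\ref{SecResults} derives the approximation results from four lemmas, which are proved in Section~\ref{SecLemmas}. Section~\ref{SecFacets} treats the facets, and Section~\ref{SecArb} treats matroid intersection. Section~\ref{SecDiscussion} contains remarks and open questions.

\section{Main results}
\label{SecResults}

Throughout, $n$ is even. We regard a graph $G$ of even order at most $n$ as a subgraph of $K_n$, and extend its perfect matchings by one fixed perfect matching of the remaining nodes. Then $\Pp(G)$ is a face of $\Pm(K_n)$ defined by equations in $x$ alone. Our lower bounds only use validity on such a face. Hence they hold for $\Pp(K_n)$ as well as for $\Pm(K_n)$.

\begin{lemma}
\label{LemGrid}
Let $\ell$ be a positive multiple of $3$. There are a graph $G$ with $2(\ell+1)^2+10$ nodes and a set $\cM$ of $14\ell+8$ perfect matchings of $G$ with the following properties.
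\begin{enumerate}[(a)]
\item Some inequality~\eqref{EqIneq} with $\gamma>0$ is valid for $\Pp(G)$ and tight for all $M\in\cM$.
\item For every integral inequality~\eqref{EqIneq} that is valid for $\Pp(G)$ and has $1\le\gamma\le\ell/9$, the slacks of the matchings in $\cM$ sum to more than $\gamma\ell/50$.
\end{enumerate}
\end{lemma}

Lemma~\ref{LemGrid} is proved in Section~\ref{SecGrid}. The next two lemmas need some terminology. A \emph{gadget} consists of a graph $H$ that has a perfect matching, two nonadjacent nodes $s$ and $t$, a nonempty perfect matching $N$ of $H-s-t$, and a set $E^*\subseteq E(H)\setminus N$ of \emph{marked} edges. A \emph{cover} is a vector $c\in\R_+^{E^*}$ with $c(M\cap E^*)\ge1$ for every perfect matching $M$ of $H$.

Let $\bar H$ arise from $H$ by adding the four nodes of $V^*$ and joining them to each other and to all nodes of $H$. The perfect matchings of $\bar H$ with $y=1$ are those of $H$, extended by $e_1$ and $e_2$. For $f\in E(H)\setminus N$, add $f$ to $N$ and delete the edges adjacent to $f$. This leaves two or four nodes of $H$ uncovered. Using edges at $V^*$, complete the result to a perfect matching $M_f$ of $\bar H$. Let $\cM_0$ consist of the perfect matchings $M$ of $\bar H$ with $M\cap E(H)\subseteq N$, and of the $M_f$ with $f$ unmarked. All $M_f$ and all members of $\cM_0$ have $y=0$.

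\begin{lemma}
\label{LemReduction}
If an affine function $a$ vanishes on $\cM_0$, then $a(M)=\sum_{f\in M\cap E^*}a(M_f)$ for every perfect matching $M$ of $\bar H$.
\end{lemma}

Let $L\ge1$ and $0<p<1$. An \emph{$(L,p)$-gadget} is a gadget with a probability vector $\mu\in\R_+^{E^*}$ such that every perfect matching has at least $L$ marked edges, and
\begin{equation}
\label{EqConcave}
\sum_{f\in E^*}\mu_f\,c_f^{\,p}\ge L^{-p}\qquad\text{for every cover }c .
\end{equation}

\begin{lemma}
\label{LemGadgets}
For every $\varepsilon>0$ there is $p\in(0,1)$ such that, for all large $n$, there is an $(L,p)$-gadget with at most $n-4$ nodes and $L=\Omega(n^{1-\varepsilon})$. For $\varepsilon=1/2$ one can take $p=\log_2(4/3)<0.42$.
\end{lemma}

Both lemmas are proved in Section~\ref{SecGadgets}. The last lemma is proved in Section~\ref{SecRounding}.

\begin{lemma}
\label{LemRounding}
Let $y\le a(x)$ be valid for $\Pm(K_n)$, let $K\ge1$ be an integer and let $\hat x\in\R^E$. Then there is a valid integral inequality $Ky\le a'(x)$ with $a'(\hat x)\le(K+2n)\,a(\hat x)$.
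\end{lemma}

\begin{theorem}
\label{ThmAbsolute}
If $1\le K\le\sqrt n/15$, then the perfect matching polytope of $K_n$ contains a point $\hat x$ with
\[
y_K(\hat x)\ge y^*(\hat x)+\frac1{750}.
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{LemGrid} with $\ell:=9K$. The graph has at most $210K^2\le n$ nodes, and $|\cM|\le15\ell$. Let $(\hat x,\hat y)$ be the barycenter of the points $(\chi(M),y(M))$, $M\in\cM$. By~(a) we have $y^*(\hat x)=\hat y$. By~(b), every valid integral inequality with $1\le\gamma\le K$ satisfies $a(\hat x)-\gamma\hat y>\gamma/750$.
\end{proof}

Let $\gap_K(n)$ be the supremum of $y_K(x)/y^*(x)$ over all $x$ in the matching polytope of $K_n$ with $y^*(x)>0$.

\begin{theorem}
\label{ThmRelative}
The following bounds hold.
\begin{enumerate}[(a)]
\item $\gap_K(n)\le1+2n/K$.
\item For every $\varepsilon>0$ there is $\varepsilon'>0$ with $\gap_K(n)\ge n^{\varepsilon'}$ for all large $n$ and all $K\le n^{1-\varepsilon}$.
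\item $\gap_K(n)=\Omega\big((\sqrt n/K)^{0.58}\big)$.
\end{enumerate}
\end{theorem}

\begin{proof}
For every $x$ in the matching polytope, some valid integral inequality with $\gamma\ge1$ is tight at $(x,y^*(x))$. Dividing it by $\gamma$ and applying Lemma~\ref{LemRounding} gives~(a). The tight inequality also stays valid if $\gamma$ is replaced by $1$. Thus $y^*(x)=0$ implies $y_K(x)=0$.

Now let $H$ be an $(L,p)$-gadget with at most $n-4$ nodes, and let $K\le L$. Put $\eta:=1/(|\cM_0|+1)$ and
\[
\hat x:=\eta\sum_{M\in\cM_0}\chi(M)+\eta\sum_{f\in E^*}\mu_f\,\chi(M_f).
\]
The inequality $Ly\le x(E^*)$ is valid for $\Pp(\bar H)$, so $y^*(\hat x)\le\eta/L$.

Consider a valid integral inequality with $1\le\gamma\le K$. Then $a$ takes nonnegative integer values on matchings. If $a$ does not vanish on $\cM_0$, then $a(\hat x)\ge\eta\ge\eta(\gamma/L)^p$. Otherwise let $c_f:=a(M_f)$ for $f\in E^*$. By Lemma~\ref{LemReduction}, $c/\gamma$ is a cover. Since $c$ is integral, \eqref{EqConcave} gives
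\[
a(\hat x)=\eta\sum_f\mu_fc_f\ge\eta\sum_f\mu_fc_f^{\,p}\ge\eta(\gamma/L)^p .
\]
Hence $y_K(\hat x)\ge(\eta/L)(L/K)^{1-p}$. In particular $y^*(\hat x)>0$, and $\gap_K(n)\ge(L/K)^{1-p}$. The last bound is trivial for $K>L$. Lemma~\ref{LemGadgets}, applied with $\varepsilon/2$ and with $1/2$, yields~(b) and~(c).
\end{proof}

\paragraph{Augmenting paths.}
In bipartite graphs, augmenting paths obey the max-flow min-cut theorem. For odd paths in undirected graphs, half-integral dual solutions suffice~\cite{SS}. Menger's theorem is known to fail for disjoint paths in bidirected graphs~\cite{BGGJR}. Our gadgets show that even fractional packings can be polynomially smaller than all cuts.

\begin{corollary}
For all large $n$ there are a graph with at most $n$ nodes, a matching $N$ that misses exactly two nodes, and capacities on the edges outside $N$, with the following property. The maximum value $\nu$ of a fractional packing of $N$-augmenting paths is positive, and every set of edges outside $N$ that meets all these paths has capacity $\Omega(n^{0.29})\,\nu$.
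\end{corollary}

\begin{proof}
Take the gadget of Lemma~\ref{LemGadgets} for $\varepsilon=1/2$, whose vector $\mu$ is uniform by the construction in Section~\ref{SecGadgets}. Give capacity $\mu_f$ to each marked edge $f$, and capacity $1$ to the other edges outside $N$. Each augmenting path has at least $L$ marked edges, so $0<\nu\le1/L$. A set of marked edges that meets all augmenting paths also meets all perfect matchings, so it has capacity at least $L^{-p}$ by~\eqref{EqConcave}. A set with an unmarked edge has capacity at least $1$.
\end{proof}

\section{Proofs of main lemmas}
\label{SecLemmas}

Both lower bounds come from a valid inequality whose weight is spread thinly over many edges. An integral inequality with small $\gamma$ has to concentrate its weight, and we show that this has a price. We write $\xi^+:=\max\{\xi,0\}$ and $\xi^-:=\max\{-\xi,0\}$ for real numbers $\xi$, and $vw$ for the edge $\{v,w\}$.

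\subsection{Absolute error}
\label{SecGrid}

Let $D$ be the digraph on $\{0,\dots,\ell\}^2$ with arcs in three directions:
\[
\text{west: }(i+1,j)\to(i,j),\qquad\text{south: }(i,j+1)\to(i,j),\qquad\text{diagonal: }(i,j)\to(i+1,j+1).
\]
The node $(i,j)$ lies in \emph{column} $i$ and \emph{row} $j$. A \emph{line} is a maximal path with at least one arc whose arcs all have the same direction. There are $4\ell+1$ lines. For a function $\alpha$ on the nodes and an arc $(v,w)$, let $\Delta\alpha(v,w):=\alpha(w)-\alpha(v)$.

Give cost $c=1$ to the diagonal arcs and $c=0$ to the others. Let $\varphi_1(i,j):=i$, $\varphi_2(i,j):=j$ and $\varphi_3:=0$. Then $c\ge\Delta\varphi_k$ for all $k$. A direction is \emph{$k$-tight} if equality holds on its arcs. Thus west is $2$- and $3$-tight, south is $1$- and $3$-tight, and the diagonal direction is $1$- and $2$-tight. A similar triangular lattice underlies the multiway cut relaxation of~\cite{CKR}.

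We call $(i,j)$ a \emph{cell} if $i,j<\ell$. The next proposition is the core of the argument, and its proof is at the end of this subsection.

\begin{proposition}
\label{PropGrid}
Let $\gamma\ge1$ be an integer and let $\ell\ge9\gamma$ be a multiple of $3$. Let $\alpha,\beta\colon\{0,\dots,\ell\}^2\to\Z$. For each cell put $X(i,j):=\alpha(i+1,j)-\alpha(i,j)$ and $Y(i,j):=\beta(i,j+1)-\beta(i,j)$. Then one of the following six sums exceeds $\gamma\ell/50$:
\begin{align*}
T_1&:=\sum_{\mathrm{south}}|\Delta\alpha|, &
T_2&:=\sum_{\mathrm{west}}|\Delta\beta|, &
T_3&:=\sum_{\mathrm{diagonal}}|\Delta(\alpha-\beta)|,\\
T_4&:=\sum_{\mathrm{cells}}X^-, &
T_5&:=\sum_{\mathrm{cells}}Y^-, &
T_6&:=\sum_{j=0}^{\ell}\big(|\alpha(0,j)|+|\alpha(\ell,j)-\gamma|\big).
\end{align*}
\end{proposition}

For $\alpha=\gamma\varphi_1/\ell$ and $\beta=\gamma\varphi_2/\ell$ all six sums vanish, so integrality is essential.

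\begin{proof}[Proof of Lemma~\ref{LemGrid}]
\emph{The graph.} Let $B$ be the bipartite graph with two nodes $v^+,v^-$ and a \emph{node edge} $v^+v^-$ for every node $v$ of $D$, and with an edge $v^+w^-$ for every arc $(v,w)$. For $k=1,2,3$, add a source $s_k$ adjacent to all $v^-$ and a sink $t_k$ adjacent to all $v^+$. Finally, add four new nodes $p,p',q,q'$ and the edges of the two paths
\[
s_1,\,p,\,s_3,\,p',\,t_2\qquad\text{and}\qquad t_1,\,q,\,t_3,\,q',\,s_2 .
\]
This is $G$. The special edges are $e_1:=ps_3$ and $e_2:=qt_3$.

In a perfect matching $M$, exactly one node of each path is matched into $B$, and it determines the edges of $M$ on that path. Since the two sides of $B$ have equal size, these two nodes are a source $s_k$ and a sink $t_l$. We call $kl$ the \emph{type} of $M$. The possible types are $11$, $22$, $33$, $13$ and $31$. We have $e_1\in M$ exactly if $k=1$, and $e_2\in M$ exactly if $l=1$.

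If $s_kv^-,w^+t_l\in M$, then the arcs of $D$ whose edges lie in $M$ form a $v$--$w$ path, possibly with $v=w$, and some cycles. Conversely, for a path $Q$ in $D$ and a type $kl$, let $M_{kl}(Q)$ be the perfect matching of this type that uses $Q$ and the node edges of all nodes outside $Q$. Let $\cM$ consist of
\begin{itemize}
\item $M_{kk}(Q)$ for every $k$ and every line $Q$ with $k$-tight direction,
\item $M_{11}(v)$, $M_{33}(v)$ and $M_{13}(v)$ for every node $v$ in column $0$,
\item $M_{11}(v)$, $M_{33}(v)$ and $M_{31}(v)$ for every node $v$ in column $\ell$.
\end{itemize}
Then $|\cM|=2(4\ell+1)+6(\ell+1)=14\ell+8$.

\smallskip
\emph{Part (a).} Give the edge $v^+w^-$ the cost of the arc $(v,w)$, the edge $s_kv^-$ cost $\varphi_k(v)$, the edge $v^+t_k$ cost $-\varphi_k(v)$, and all other edges cost $0$. Call this vector $c$ again. Since $c\ge\Delta\varphi_k$ and $c\ge0$ on $D$, perfect matchings of type $31$ cost at least $-\ell$, and all others cost at least $0$. Moreover, $x_{e_2}-y$ is the indicator of type $31$. Hence
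\[
\ell y\le\langle c,x\rangle+\ell x_{e_2}
\]
is valid. The members of $\cM$ of type $31$ cost $-\ell$ and the others cost $0$, so all are tight.

\smallskip
\emph{Part (b).} Let $\sigma(M)$ be the slack of $M$ in the given inequality. Let $\Sigma$ be the sum of $\sigma$ over $\cM$, and let $\Sigma_k$ be its sum over the members of type $kk$.

The matchings of type $kk$ correspond to the perfect matchings of the bipartite graph $B_k$ induced by $V(B)\cup\{s_k,t_k\}$. Take an integral optimal dual solution $\rho_k$ of the minimum weight perfect matching problem in $B_k$ with weights $a_e$. The reduced costs $r_k(vw):=a_{vw}-\rho_k(v)-\rho_k(w)$ are nonnegative. For $M$ of type $kk$, their sum over $M\cap E(B_k)$ is $\sigma(M)$ minus the least slack of that type. By validity,
\begin{equation}
\label{EqReduced}
r_k(M\cap E(B_k))\le\sigma(M).
\end{equation}
For an arc $(v,w)$ of $D$, put
\[
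g_k(v,w):=r_k(v^+w^-)-r_k(w^+w^-)=a_{v^+w^-}-a_{w^+w^-}+\rho_k(w^+)-\rho_k(v^+).
\]
Every node edge and every edge of a $k$-tight arc lies in a member of $\cM$ of type $kk$. Each node is the head of at most one arc per direction. So~\eqref{EqReduced} implies that $|g_k|$ sums to at most $\Sigma_k$ over each $k$-tight direction, and that $g_k^-$ sums to at most $\Sigma_k$ over the remaining direction.

Define $\alpha(v):=\rho_3(v^+)-\rho_1(v^+)+C$ and $\beta(v):=\rho_3(v^+)-\rho_2(v^+)$, with an integer $C$ chosen below. Then
\[
\Delta\alpha=g_3-g_1,\qquad\Delta\beta=g_3-g_2,\qquad\Delta(\alpha-\beta)=g_2-g_1 .
\]
In particular, $X$ is the value of $g_1-g_3$ on a west arc, and $Y$ is the value of $g_2-g_3$ on a south arc. It follows that $T_1,\dots,T_5\le\Sigma$.

It remains to bound $T_6$. Write $\sigma_{kl}(v):=\sigma(M_{kl}(v))$. The difference $a(M_{k3}(v))-a(M_{k1}(v))$ is the same for $k=1$ and $k=3$. It equals $a_{v^+t_3}-a_{v^+t_1}$ plus an integer that does not depend on $v$. Hence we can choose $C$ such that, for all $v$,
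\[
\alpha(v)+r_3(v^+t_3)-r_1(v^+t_1)=\sigma_{13}(v)-\sigma_{11}(v)=\gamma+\sigma_{33}(v)-\sigma_{31}(v).
\]
By~\eqref{EqReduced} we have $0\le r_k(v^+t_k)\le\sigma_{kk}(v)$. Therefore
\[
|\alpha(v)|\le\sigma_{11}(v)+\sigma_{33}(v)+\sigma_{13}(v),\qquad
|\alpha(v)-\gamma|\le\sigma_{11}(v)+\sigma_{33}(v)+\sigma_{31}(v).
\]
Summing the first bound over column $0$ and the second over column $\ell$ gives $T_6\le\Sigma$. Proposition~\ref{PropGrid} now shows $\Sigma>\gamma\ell/50$.
\end{proof}

Proposition~\ref{PropGrid} is a discrete relative of Alberti's rank-one theorem~\cite{Alberti}, and the idea of using transversal level sets comes from that context (see also~\cite{MV}). If all six sums are small, then the level curves of $\alpha$ are mostly vertical and those of $\beta$ are mostly horizontal. Such curves rarely meet, but a small $T_3$ forces them to meet almost everywhere.

\begin{proof}[Proof of Proposition~\ref{PropGrid}]
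Suppose that all six sums are at most $T:=\gamma\ell/50$. On the diagonal arc leaving the cell $(i,j)$ we have
\[
\Delta(\alpha-\beta)=X(i,j)-Y(i,j)+\big[\alpha(i+1,j+1)-\alpha(i+1,j)\big]-\big[\beta(i+1,j+1)-\beta(i,j+1)\big].
\]
Moreover, $\sum X\le\gamma\ell+T_6$ and $|X|=X+2X^-$. Hence
\begin{equation}
\label{EqXY}
\sum_{\mathrm{cells}}|X-Y|\le3T\qquad\text{and}\qquad\sum_{\mathrm{cells}}|Y|\le\gamma\ell+6T .
\end{equation}

For $k\in\Z$, the cell $(i,j)$ has an \emph{$\alpha$-ascent of level $k$} if $\alpha(i,j)<k\le\alpha(i+1,j)$. It has an \emph{$\alpha$-descent of level $k$} if $\alpha(i+1,j)<k\le\alpha(i,j)$. So a cell has $X^+$ ascents and $X^-$ descents. Let
\[
\xi_k(j):=|\{i:\alpha(i,j)<k\}|\qquad\text{and}\qquad W_k:=\sum_{j=0}^{\ell-1}|\xi_k(j+1)-\xi_k(j)| .
\]
Then $\sum_kW_k\le T_1\le T$. Call an $\alpha$-ascent of level $k$ in the cell $(i,j)$ \emph{good} if
\begin{enumerate}[(i)]
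\item row $j$ has no $\alpha$-descent of level $k$, and
\item $|\xi_k(j')-\xi_k(j)|<j'-j$ whenever $j<j'\le\ell$.
\end{enumerate}
If (i) holds, then the ascent is the only one of level $k$ in row $j$, and $\xi_k(j)=i+1$.

At most $3T$ ascents are not good. Indeed, ascents and descents of one level alternate along a row, so at most $2T_4$ ascents violate~(i). Next, for fixed $k$, at most $W_k$ rows violate~(ii). To see this, take the first such row $j$ and a witness $j'$. The number of rows $j,\dots,j'-1$ is at most their contribution to $W_k$. Continue with the first violating row that is at least $j'$.

Define $\beta$-ascents, $\beta$-descents, $\xi'_k(i)$, $W'_k$ and goodness in the same way, with rows and columns exchanged. Again $\sum_kW'_k\le T$, and at most $3T$ of the $\beta$-ascents are not good.

Two distinct cells $(i,j)$ and $(i',j')$ with good $\alpha$-ascents of the same level satisfy $|i-i'|<|j-j'|$. For good $\beta$-ascents the opposite strict inequality holds. This proves:
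\begin{equation}
\label{EqOnce}
\parbox{0.82\textwidth}{For all $k,k'\in\Z$, at most one cell has both a good $\alpha$-ascent of level $k$ and a good $\beta$-ascent of level $k'$.}
\end{equation}

Call row $j$ \emph{central} if $\ell/3\le j<2\ell/3$. Let $Z$ be the number of good $\alpha$-ascents that lie in a central row, have a level in $\{1,\dots,\gamma\}$, and share their cell with a good $\beta$-ascent. Row $j$ has ascents of at least $\gamma-|\alpha(0,j)|-|\alpha(\ell,j)-\gamma|$ of these levels. Thus the central rows have at least $\gamma\ell/3-4T$ good ascents of these levels. Since $X^+\le|X-Y|+Y^+$, the cells without a good $\beta$-ascent contain at most $3T+3T$ of the $\alpha$-ascents. Hence
\[
Z\ge\gamma\ell/3-10T=\tfrac2{15}\gamma\ell\ge1.2\,\gamma^2 .
\]

Now count the levels $k'$ that have a good $\beta$-ascent in a central row. Such a level satisfies $\ell/3<\xi'_{k'}(i)\le2\ell/3$ for some $i$. At most $3T/\ell$ levels have $W'_{k'}\ge\ell/3$. For each of the others, $0<\xi'_{k'}(i)<\ell$ holds for all $i$. So each of the columns $0,\dots,\ell-1$ has a $\beta$-ascent or a $\beta$-descent of level $k'$. By~\eqref{EqXY} there are at most $\gamma+6T/\ell$ such levels. In total we have counted at most $\gamma+9T/\ell=1.18\,\gamma$ levels. Now~\eqref{EqOnce} gives $Z\le1.18\,\gamma^2$, a contradiction.
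\end{proof}

\subsection{Relative error}
\label{SecGadgets}

\begin{proof}[Proof of Lemma~\ref{LemReduction}]
Adding multiples of the functions $x(\delta(v))-1$ to $a$ does not change its values on perfect matchings. Let $u,u'\in V^*$ be distinct and let $v\in V(H)\setminus\{s\}$. Some perfect matching $M$ with $M\cap E(H)\subseteq N$ contains $uv$ and $u's$. Exchanging these edges for $u'v$ and $us$ gives another one. So $a_{uv}-a_{us}$ does not depend on $u$, and we may assume that $a_e=0$ for all edges between $V^*$ and $V(H)$.

The matchings with $M\cap E(H)=N\setminus\{f\}$ now show that $a_f$ has the same value $2\theta$ for all $f\in N$. Subtract $\theta(x(\delta(v))-1)$ from $a$ for each $v\in V(H)$, and add it for each $v\in V^*$. Then the coefficients vanish on $N$, and they still vanish between $V^*$ and $V(H)$. The same matchings give $a_0=0$. The matchings with $M\cap E(H)=N$ then give $a_e=0$ inside $V^*$. Consequently $a_f=a(M_f)$ for all $f\in E(H)\setminus N$, and this is zero if $f$ is unmarked.
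\end{proof}

We build gadgets from \emph{networks}. A network has stations $0,\dots,m$ with $m\ge2$, some \emph{links} $(i,j)\ne(0,m)$ with $i<j$, and some \emph{forks} $(i;j,k,l)$ with $i<j,k,l$. Its graph $H$ is defined as follows.
\begin{itemize}
\item There are nodes $0^+,\dots,(m-1)^+$ and $1^-,\dots,m^-$. We put $s:=0^+$ and $t:=m^-$, and $i^-i^+\in N$ for $0<i<m$.
\item A link $(i,j)$ contributes the marked edge $i^+j^-$.
\item A fork $(i;j,k,l)$ contributes four new nodes, the $5$-cycle $i^+,v_1,v_2,v_3,v_4$, and the edges $v_2j^-$, $v_1k^-$ and $v_4l^-$. The edges $v_1v_2$ and $v_3v_4$ belong to $N$. The edges $f:=i^+v_1$ and $f':=v_2v_3$ are marked.
\end{itemize}
A link offers a \emph{step} from $i$ to $j$ that uses its marked edge. A fork offers three steps: from $i$ to $j$ using $f$, from $i$ to $k$ using $f'$, and from $i$ to $l$ using both. A \emph{route} is a sequence of consecutive steps from $0$ to $m$.

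\begin{claim}
\label{ClaimRoutes}
The perfect matchings of $H$ correspond bijectively to the routes. The marked edges of a perfect matching are those used by its route.
\end{claim}

For gadgets $H$ and $H'$, let $H\circ H'$ arise from $H$ by replacing each marked edge by a copy of $H'$, whose nodes $s',t'$ are identified with the ends of that edge. Its matching is the union of $N$ and the copies of $N'$. Its marked edges are those of the copies.

\begin{claim}
\label{ClaimProduct}
If $H$ is an $(L,p)$-gadget and $H'$ is an $(L',p)$-gadget, then $H\circ H'$, with the product of the two probability vectors, is an $(LL',p)$-gadget.
\end{claim}

\begin{proof}[Proof of Lemma~\ref{LemGadgets}]
Let $H$ be an $(m,p)$-gadget with $q\ge2$ marked edges. By Claim~\ref{ClaimProduct}, its $k$-fold product is an $(m^k,p)$-gadget, and it has $O(q^k)$ nodes. Taking $k$ as large as $n$ allows, we get $L=\Omega(n^{\log m/\log q})$. So it suffices to find a suitable $H$ with $q=2m-1$ for every $m\ge2$, and one with $m=2$, $q=4$ and $p=\log_2(4/3)$.

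Consider the network with the forks $(i-1;i,i,i+1)$ for $1\le i<m$ and the link $(m-1,m)$. Denote its $2m-1$ marked edges by $f_i,f'_i$ for $i<m$, and $f_m$. Every route uses exactly $m$ of them. Suppose that all routes have $c$-weight $1$. Comparing routes that differ only between stations $i-1$ and $i+1$ gives
\[
c_{f_i}+c_{f_{i+1}}=c_{f'_i}+c_{f_{i+1}}=c_{f_i}+c_{f'_i}.
\]
So all entries of $c$ equal $1/m$.

Let $\mu$ be the average of $\chi(M\cap E^*)/m$ over all perfect matchings $M$. Every cover satisfies $\sum_f\mu_fc_f\ge1/m$. By Claim~\ref{ClaimRoutes} and the previous paragraph, equality holds only for the constant cover $1/m$. The left-hand side of~\eqref{EqConcave} is concave and nondecreasing in $c$. Hence it suffices to check~\eqref{EqConcave}, with $L=m$, at the finitely many vertices of the polyhedron of covers. The constant cover satisfies it with equality for every $p$. Every other vertex satisfies it strictly for $p=1$, and so also for all $p<1$ close enough to $1$.

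For the second gadget, take $K_{2,4}$ and $K_4$, and join the larger side of $K_{2,4}$ to $K_4$ by four disjoint marked edges. Let $s$ and $t$ lie on that side, and let $N$ be a perfect matching of the other nodes without marked edges. The sets $M\cap E^*$ are exactly the pairs of marked edges. Up to a permutation, each cover dominates $(\lambda,1-\lambda,1-\lambda,1-\lambda)$ for some $\lambda\in[0,1/2]$. Let $\mu$ be uniform. By concavity, the left-hand side of~\eqref{EqConcave} is at least $\min\{3/4,2^{-p}\}$. This equals $2^{-p}$ for $p=\log_2(4/3)$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{ClaimRoutes}]
Deleting $1^-,\dots,m^-$ leaves $m$ odd components $C_0,\dots,C_{m-1}$, where $C_i$ consists of $i^+$ and its $5$-cycles. So a perfect matching joins each $C_i$ to exactly one node $\pi(i)^-$, and $\pi$ is a bijection with $\pi(i)\ge i$. The pairs $(i,\pi(i))$ therefore form a path from $0$ to $m$ and some fixed points. At a fixed point the matching uses $i^-i^+$.

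For each $v\in C_i$, the graph $C_i-v$ has a unique perfect matching. It has no marked edge if $v=i^+$. If $v$ is the node $v_2$, $v_1$ or $v_4$ of a fork, then its set of marked edges is $\{f\}$, $\{f'\}$ or $\{f,f'\}$, respectively.
\end{proof}

\begin{proof}[Proof of Claim~\ref{ClaimProduct}]
Each copy of $H'$ has an even number of inner nodes. So the edges of a perfect matching of $H\circ H'$ inside a copy cover both or neither of $s'$ and $t'$. Replacing the copies of the first kind by their edges, and deleting the others, gives a perfect matching of $H$. Hence there are at least $L$ copies of the first kind, each with at least $L'$ marked matching edges.

Let $c$ be a cover of $H\circ H'$, and let $d_f$ be the least $c$-weight of a perfect matching of the copy that replaces $f$. Every perfect matching $M$ of $H$ lifts to one of weight $d(M\cap E^*)$, if we use $N'$ in the copies of edges outside $M$. Thus $d$ is a cover of $H$. Applying~\eqref{EqConcave} first in each copy, after scaling, and then in $H$, we obtain
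\[
\sum_f\mu_f\sum_{f'}\mu'_{f'}\,c_{(f,f')}^{\,p}\ge\sum_f\mu_f\,(d_f/L')^p\ge(LL')^{-p}.\qedhere
\]
\end{proof}

\subsection{Rounding}
\label{SecRounding}

For every linear objective, the dual of the linear program over~\eqref{EqEdmonds} has an optimal solution in which the odd sets with positive multiplier form a laminar family $\cL$ (see~\cite{CM} and~\cite[Chapter~25]{Schrijver}). For $S\in\cL$, let $E_S$ be the set of edges for which $S$ is the smallest member of $\cL$ containing both ends. Let $k_S:=\lfloor|S|/2\rfloor-\sum_{S'}\lfloor|S'|/2\rfloor$, where $S'$ ranges over the children of $S$ in $\cL$. Then $k_S\ge0$ and $\sum_Sk_S\le|V|/2$. Let $h_S$ be the sum of the multipliers of all members of $\cL$ that contain $S$, including $S$ itself.

In this notation, an affine function is nonnegative on the matching polytope if and only if, for some laminar family $\cL$ of odd sets, it can be written as
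\begin{equation}
\label{EqNormalForm}
\lambda_0+\sum_{e}\lambda_ex_e+\sum_v\pi_v\big(1-x(\delta(v))\big)+\sum_{S\in\cL}h_S\big(k_S-x(E_S)\big),
\end{equation}
where $\lambda,\pi,h\ge0$ and $h_S\ge h_{S'}$ whenever $S\subseteq S'$.

\begin{proof}[Proof of Lemma~\ref{LemRounding}]
Write $a$ in the form~\eqref{EqNormalForm}. Let $K':=K+2n$ and choose $\theta\in[0,1)$ uniformly at random. Obtain $a'$ by replacing each entry $\xi$ of $\lambda$, $\pi$ and $h$ by $\lfloor K'\xi+\theta\rfloor$. This preserves nonnegativity and order, so $a'$ is integral and nonnegative on all matchings. For every matching $M$,
\[
|a'(M)-K'a(M)|\le1+|M|+(n-2|M|)+(n/2+|M|)\le2n .
\]
Hence $a'(M)\ge K$ whenever $y(M)=1$, so $Ky\le a'(x)$ is valid. The expectation of $a'(\hat x)$ is $K'a(\hat x)$. Thus some $\theta$ gives $a'(\hat x)\le K'a(\hat x)$.
\end{proof}

\section{Facets}
\label{SecFacets}

Every nonempty rational polytope is affinely isomorphic to a polytope $R$ as in the next theorem. Listing the facets of the polytopes $\Pp(G)$ therefore includes listing the vertices of arbitrary rational polytopes.

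\begin{theorem}
\label{ThmUniversal}
Let $R=\{z\in[0,1]^d:Az=b\}$ be nonempty, with $A$ and $b$ integral. One can construct in polynomial time a graph $G$, edges $f_1,\dots,f_d$ and a point of $\Pp(G)$ such that the facets through this point correspond bijectively to the vertices $z$ of $R$. The facet of $z$ is defined by an inequality
\[
y\le\langle c^z,x\rangle\qquad\text{with }c^z_{f_i}=z_i\text{ for }i=1,\dots,d .
\]
If an integral inequality~\eqref{EqIneq} defines the same facet, then $\gamma\ge1$ and $\gamma z\in\Z^d$.
\end{theorem}

\begin{proof}
We first rewrite $R$ using additions only, in the manner of~\cite{Itai,DO}. Add a variable fixed to $1$, and a variable $w$ with $w+w=w$, which is $0$. Write each equation with nonnegative integer coefficients on both sides, and choose $r$ such that the coefficients on each side sum to at most $2^r$. Using equations $w+w=w'$, halve every variable $r$ times. By binary expansion, each side divided by $2^r$ is a sum of variables. Introduce variables for the partial sums, and equate the two totals. All new variables are affine functions of $z_1,\dots,z_d$ with values in $[0,1]$. So projection onto the first $d$ coordinates is an isomorphism onto $R$ from a polytope
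\[
R'=\{z\in[0,1]^m: z_m=1,\ z_i+z_j=z_k\text{ for all }(i,j,k)\in\mathcal T\}.
\]

Let $H$ be the gadget of the network with links $(0,j)$ and $(j,m)$ for $0<j<m$, and with a fork $(0;i,j,k)$ for each $(i,j,k)\in\mathcal T$. Let $f_j$ be the edge of the link $(0,j)$. For $c\in\R_+^{E^*}$, put $z_j:=c_{f_j}$ for $j<m$, and $z_m:=1$. All routes have weight $1$ if and only if each link $(j,m)$ has weight $1-z_j$ and each fork satisfies
\[
c_f=z_i,\qquad c_{f'}=z_j,\qquad c_f+c_{f'}=z_k .
\]
Thus the nonnegative vectors for which all routes have weight $1$ form an affine copy $\{c^z:z\in R\}$ of $R$. We extend $c^z$ by zeros to the unmarked edges.

Let $G:=\bar H$. Take the barycenter of the vertices of $\Pp(G)$ given by $\cM_0$ and by the polynomially many perfect matchings with $y=1$. Consider a valid inequality~\eqref{EqIneq} that is tight there. By Lemma~\ref{LemReduction} and Claim~\ref{ClaimRoutes}, $a$ agrees on the perfect matchings with $\langle c,x\rangle$, where $c_f=a(M_f)\ge0$ for $f\in E^*$, and all routes have $c$-weight $\gamma$. Every marked edge lies on a route. So either $\gamma=0$ and $c=0$, or $\gamma>0$ and $c=\gamma c^z$ for some $z\in R$. Conversely, all these inequalities are valid and tight at the barycenter, and their slacks at the $M_f$ determine $c$.

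Hence the nonnegative affine functions on $\Pp(G)$ that vanish at the barycenter form a cone over $R$. The extreme rays of this cone correspond to the facets through the barycenter. Finally, if $a$ is integral, then so is $\gamma c^z$.
\end{proof}

The set $\{c^z:z\in R\}$ is also a face of the blocker of the perfect matchings of $H$. So for each vertex $z$ of $R$, the inequality $\langle c^z,x\rangle\ge1$ defines a facet of the dominant of the perfect matching polytope of $H$.

\begin{corollary}
\label{CorCoefficients}
Write the facets of $\Pm(K_n)$ with relatively prime integer coefficients. Then the largest absolute value of a coefficient is $2^{\Theta(n)}$.
\end{corollary}

\begin{proof}
Let $m:=\lfloor n/6\rfloor$, and let $R'$ be given by $z_j+z_j=z_{j+1}$ for $1\le j<m$. Its only point has $z_1=2^{1-m}$, and the graph $G$ constructed above has $6m$ nodes. The resulting facet of $\Pp(G)$ is cut out by a facet of $\Pm(K_n)$. By Theorem~\ref{ThmUniversal}, the latter has $\gamma\ge2^{m-1}$.

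For the upper bound, note that~\eqref{EqIneq} is valid exactly if $a$ is nonnegative on the matchings without $e_1$, and $a-\gamma x_{e_2}$ is nonnegative on those with $e_1$. For a given facet, write both functions in the form~\eqref{EqNormalForm}, for the graphs obtained by deleting $e_1$ and by deleting its ends, respectively. Fix the two laminar families and the sign of $\gamma$, and eliminate $\lambda$. This gives a pointed cone in the variables $a$, $\gamma$ and two copies of $(\pi,h)$. Apart from sign and order constraints, its rows have the forms
\[
a_{vw}+\pi_v+\pi_w\,[+\,h_S]\,[-\,\gamma]\ge0\quad(vw\ne e_1)
\qquad\text{and}\qquad
a_0\,[+\,a_{e_1}]-\sum_v\pi_v-\sum_Sk_Sh_S\ge0,
\]
where terms in brackets may be absent. There are two rows of the second form. Every point of the cone yields a valid inequality, and $\Pm(K_n)$ is full-dimensional. So the facet comes from an extreme ray, which has an integral generator whose entries are subdeterminants up to sign.

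Each column $a_e$ with $e\ne e_1$ has at most two nonzero entries, both equal to $1$, and no row meets two of these columns. Pivoting them out of a nonsingular submatrix leaves a matrix of order $O(n)$. Its rows have $\ell_1$-norm at most $7$, except for at most two rows of norm $O(n)$. By Hadamard's inequality, its determinant is $2^{O(n)}$ in absolute value.
\end{proof}

The \emph{standard linearization} consists of~\eqref{EqEdmonds}, the bounds $0\le y\le x_{e_i}$ for $i=1,2$, and $y\ge x_{e_1}+x_{e_2}-1$. The next proof follows the method of Rothvo{\ss} and Sanit\`a~\cite{RS}.

\begin{corollary}
The standard linearization for $K_n$ has Chv\'atal rank $\Omega(n/\log n)$.
\end{corollary}

\begin{proof}
Take the graph $G$ from Corollary~\ref{CorCoefficients} and the barycenter $(\hat x,\hat y)$ from Theorem~\ref{ThmUniversal}. It is an average of $T=O(n)$ vertices, and $y^*(\hat x)=\hat y$. A valid integral inequality with $1\le\gamma<2^{m-1}$ is not tight there, so it satisfies $a(\hat x)\ge\gamma\hat y+1/T$. Valid inequalities with $\gamma\le0$ hold at $(\hat x,\hat y+\eta)$ for all $\eta\ge0$. In particular, the standard linearization contains $(\hat x,\hat y+1/T)$.

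Suppose that some Chv\'atal closure contains $(\hat x,\hat y+\eta)$ with $\eta\ge2^{2-m}$. Let~\eqref{EqIneq} be a Chv\'atal--Gomory cut for it with $\gamma\ge1$. Then $\gamma(\hat y+\eta)<a(\hat x)+1$. If $\gamma\ge2/\eta$, this gives $a(\hat x)\ge\gamma(\hat y+\eta/2)$. Otherwise $\gamma<2^{m-1}$, and $a(\hat x)\ge\gamma\hat y+1/T\ge\gamma(\hat y+\eta/(2T))$. So the next closure contains $(\hat x,\hat y+\eta/(2T))$. This step can be repeated $\Omega(m/\log T)$ times.
\end{proof}

\section{Extension to matroid intersection}
\label{SecArb}

The spanning arborescences of a digraph with root $r$ are the common bases of a graphic matroid and a partition matroid. Given two arcs $e_1,e_2$, we define $y^*$ and $y_K$ as before, with arborescences in place of matchings. The resulting polytope is a face of the corresponding polytope of common independent sets, so the following bound applies to both.

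\begin{theorem}
\label{ThmArb}
There is a constant $\varepsilon_0>0$ such that for every $K$ there are a rooted digraph with $O(K^2)$ nodes, two arcs $e_1,e_2$, and a point $\hat x$ in its arborescence polytope with $y_K(\hat x)\ge y^*(\hat x)+\varepsilon_0$.
\end{theorem}

\begin{proof}
\emph{The digraph.} Take $D$, $c$, $\varphi_1$ and $\varphi_2$ from Section~\ref{SecGrid} with $\ell:=18K$. For $k=1,2$, add nodes $s_k,t_k$ and, for each node $v$ of $D$, an arc $(s_k,v)$ of cost $\varphi_k(v)$ and an arc $(v,t_k)$ of cost $\ell-\varphi_k(v)$. Add also $(s_1,t_2)$ and $(s_2,t_1)$ with cost $0$, and call the result $D'$. Finally, add the root $r$, a node $z$, and arcs $(r,s_k)$, $(t_k,z)$ and $(z,v)$ for all $v\in V(D')$, each of cost $0$. Put $e_1:=(r,s_1)$ and $e_2:=(t_1,z)$.

The inequality
\begin{equation}
\label{EqArb}
\ell\,(2-2x_{e_1}-x_{e_2}+2y)\le\langle c,x\rangle+\ell x_{(r,s_2)}
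\end{equation}
is valid. Indeed, the $r$--$z$ path of an arborescence passes through one $s_k$ and one $t_l$, and it costs at least $\ell$ if $k=l$. For $kl=11,12,21,22$, the right-hand side is therefore at least $\ell,0,\ell,2\ell$, respectively. The left-hand side is at most the same number.

For an $s_k$--$t_l$ path $P$ in $D'$, let $A(P)$ be the arborescence consisting of $(r,s_k)$, $P$, $(t_l,z)$ and the arcs $(z,v)$ with $v\notin V(P)$. Put $A_1:=A((s_1,t_2))$ and $A_2:=A((s_2,t_1))$. Let $J$ be a single arc of $D'$, or a set of arcs of $D$ with the same direction. Obtain an arborescence $A[J]$ by replacing $(z,w)$ by $(v,w)$ for each $(v,w)\in J$. Here we start from $A_2$ if $J$ is an arc into $t_2$, and from $A_1$ otherwise. Consider the list that contains
\begin{itemize}
\item $\ell$ copies each of $A_1$, $A_2$, $A[\text{west}]$, $A[\text{south}]$, $A[(s_1,t_2)]$ and $A[(s_2,t_1)]$,
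\item $A[e]$ for each of the $4(\ell+1)$ remaining arcs $e$ of $D'$ with cost $0$,
\item $A(P)$ for each path $P=s_k,Q,t_k$ with $k\in\{1,2\}$, where $Q$ is a line with $k$-tight direction or a single node with $\varphi_k=\ell$.
\end{itemize}
The list has $O(\ell)$ entries, and all are tight for~\eqref{EqArb}. So its barycenter $(\hat x,\hat y)$ satisfies $y^*(\hat x)=\hat y$.

\smallskip
\emph{The estimate.} Consider a valid integral inequality with $1\le\gamma\le K$. Let $\sigma$ denote the slack, let $\Sigma$ be its sum over the list, and put $\tau:=\Sigma/\ell$. We have to show $\tau=\Omega(\gamma)$, so assume $\tau\le\gamma/8$.

For arcs of $D'$, put $d(v,w):=a_{(v,w)}-a_{(z,w)}$. Then $d(J)=\sigma(A[J])-\sigma(A_i)$, where $A_i$ is the arborescence from which $A[J]$ arises. The six repeated arborescences have slack at most $\tau$. Hence $d^-$ is at most $\tau$ on each arc, and sums to at most $\tau$ over each direction. Also, $d^+$ sums to $O(\Sigma)$ over the arcs of $D'$ with cost $0$, and $|d(s_1,t_2)|,|d(s_2,t_1)|\le\tau$.

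There are integers $\gamma_{kl}$ with $\sigma(A(P))=d(P)-\gamma_{kl}$ for all $s_k$--$t_l$ paths $P$. Since $A(P)$ has $y=1$ only for $kl=11$, they satisfy
\[
\gamma_{11}+\gamma_{22}-\gamma_{12}-\gamma_{21}=\gamma .
\]
From $A_1$ and $A_2$ we get $|\gamma_{12}|,|\gamma_{21}|\le2\tau$. Each listed $s_k$--$t_k$ path has $d^-(P)\le3\tau$. There are at least $\ell$ of them, so one has slack at most $\tau$, which gives $\gamma_{kk}\ge-4\tau$. Thus $\max\{\gamma_{11},\gamma_{22}\}$ lies between $\gamma/4$ and $2\gamma$.

For a node $v$ of $D$, let $\pi_k(v)$ be its distance from $s_k$ in $D'$ with respect to $d^+$. Put $\pi_k(s_k):=0$ and $\pi_k(t_k):=\gamma_{kk}$. Every $s_k$--$t_k$ path has $d^+(P)\ge\gamma_{kk}$, so $r_k:=d^+-\Delta\pi_k$ is nonnegative on all arcs of such paths. Along a listed path, $r_k$ sums to $\sigma(A(P))+d^-(P)$. Hence it sums to $O(\Sigma)$ over all listed $s_k$--$t_k$ paths.

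All these estimates are symmetric under exchanging the indices $1,2$ and transposing the grid. So we may assume $\gamma_{11}\ge\gamma_{22}$. Apply Proposition~\ref{PropGrid} to $\alpha:=\pi_1$ and $\beta:=\pi_2$, with $\gamma_{11}$ in place of $\gamma$. The identities $\Delta\alpha=d^+-r_1$ and $\Delta\beta=d^+-r_2$ give $T_1,\dots,T_5=O(\Sigma)$. In column $0$ we have $0\le\alpha(v)\le d^+(s_1,v)$. In column $\ell$ we have $\gamma_{11}-\alpha(v)=d^+(v,t_1)-r_1(v,t_1)$. So $T_6=O(\Sigma)$ as well. Therefore $\Sigma=\Omega(\gamma_{11}\ell)$, that is, $\tau=\Omega(\gamma)$.
\end{proof}

\section{Discussion}
\label{SecDiscussion}

Optimization over all polytopes in this paper, and hence separation, takes polynomial time. Our results show that an exact separation routine for general graphs cannot be replaced by any collection of inequality classes with small coefficients.

\paragraph{Lower bounds on $y$.}
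We only considered inequalities that bound $y$ from above. Replace $e_2$ by a path with three edges and take its middle edge as the second special edge. For perfect matchings, this replaces $y$ by $x_{e_1}-y$. So Theorems~\ref{ThmAbsolute} and~\ref{ThmUniversal} have counterparts, with two more nodes, for inequalities that bound $y$ from below.

\paragraph{Future directions.}
The ratios in Theorem~\ref{ThmRelative} occur at points where $y_K$ is small. For the absolute error we have not determined the threshold: it is constant for $K\le\sqrt n/15$, and at most $2n/K$ in general. The exponent of $\gap_1(n)$ is also open; it lies between $0.29$ and $1$. Finally, we do not know whether $y_1/y^*$ is bounded for matroid intersection.

\end{document}
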